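\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newcommand{\OL}{\mathcal{OL}}
\newcommand{\COL}{\mathcal{COL}}
\newcommand{\A}{\mathcal A}
\newcommand{\CC}{\mathcal C}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\e}{\varepsilon}
\newcommand{\w}{\omega}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{$\OL_p$ Spaces without the Operator Space Approximation Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $1<p<2$ we construct an $\OL_p$ space which fails the operator space approximation property. Thus an $\OL_p$ space need not be a $\COL_p$ space, and the theorem of Lindenstrauss and Rosenthal on $\mathcal L_p$ spaces has no operator space analogue in this range. As a Banach space, the example is isomorphic to the Schatten class $S_p$. It is obtained from a randomly twisted von Neumann algebra of a limit of hyperbolic groups.
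\end{abstract}

\maketitle

\section{Introduction}

A Banach space is an $\mathcal L_p$ space if it is a directed union of uniformly isomorphic copies of the spaces $\ell_p^n$. Although this definition does not mention projections, Lindenstrauss and Rosenthal \cite{LR} proved that the copies can always be chosen uniformly complemented. In particular, every $\mathcal L_p$ space has the bounded approximation property, and every separable one has a basis \cite{JRZ}.

Effros and Ruan \cite{ER2} carried the definition over to operator spaces. An operator space $X$ is an \emph{$\OL_p$ space} if, for some constant $\lambda$, every finite-dimensional subspace of $X$ lies in a subspace $F$ with $d_{cb}(F,L_p(\A))\le\lambda$ for some finite-dimensional $C^*$-algebra $\A$. It is a \emph{$\COL_p$ space} if, in addition, $F$ can be chosen $\lambda$-completely complemented. Junge, Nielsen, Ruan and Xu \cite{JNRX} developed the structure theory of the second class. They showed that for $1<p<\infty$ it consists exactly of the $\OL_p$ spaces with the completely bounded approximation property (CBAP). They left open whether the CBAP is automatic, that is, whether the two classes coincide.

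Discrete groups are a main source of examples. Junge and Ruan \cite{JR} proved that $L_p(VN(G))$ is a $\COL_p$ space if the countable group $G$ has the approximation property of Haagerup and Kraus and $VN(G)$ has the QWEP. In the other direction, Lafforgue and de la Salle \cite{LS} found non-commutative $L_p$-spaces which fail even the operator space approximation property (OAP) of \cite{ER1}. See \cite{LL} for the exact range of $p$ in the case of $SL(3,\mathbb Z)$, and \cite{HX} for related recent work. These failures do not decide the question, since a non-commutative $L_p$-space is not automatically an $\OL_p$ space. We answer it in the negative.

\begin{theorem}\label{T1}
Let $1<p<2$. There is an $\OL_p$ space $X$, isomorphic to $S_p$ as a Banach space, which fails the OAP. Consequently, $X$ fails the CBAP, is not a $\COL_p$ space, and is not completely complemented in any operator space with a completely bounded Schauder basis.
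\end{theorem}

The space is $X=H\oplus_pS_p$, where $H$ is given by the next theorem. One sequence of unitaries serves for all $p$.

\begin{theorem}\label{T2}
There are a von Neumann algebra $R$ with a normal faithful tracial state, an orthonormal family of unitaries $(w_c)_{c\in\CC}$ in $R$, and finite sets $\CC_1\subseteq\CC_2\subseteq\cdots$ with union $\CC$, such that the following hold for every $1<p<2$. Let $H_n$ and $H$ be the closed spans in $L_p(R)$ of $(w_c)_{c\in\CC_n}$ and $(w_c)_{c\in\CC}$.
\begin{itemize}
\item[(1)] $H$ is completely complemented in $L_p(R)$, and is isomorphic to $\ell_2$ as a Banach space.
\item[(2)] There are finite-dimensional $C^*$-algebras $\A_n$ and maps $\alpha_n:H_n\to L_p(\A_n)$ and $\beta_n:L_p(\A_n)\to H_n$, with uniformly bounded cb-norms, such that $\beta_n\alpha_n=id_{H_n}$.
\item[(3)] $H$ fails the OAP.
\end{itemize}
\end{theorem}

The indices $c$ will be the entries of a tower of square matrices, in which consecutive levels overlap in pseudo-random sets. Pseudo-randomness has two effects. It prevents any \emph{linear} cut-off of the tower, which gives (3). It also allows coefficients on the first $n$ levels to be continued \emph{non-linearly}, with geometric decay, to the higher levels, which gives (2).

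Several ingredients are adapted from earlier work. The telescoping argument for (3) follows Lafforgue and de la Salle \cite{LS}. The overlaps behave like the uncomplemented Hilbertian subspaces of $L_p$, $p<2$, in \cite{Ro1} and \cite{BDGJN}, and our weighted norms are modelled on Rosenthal's spaces \cite{Ro2}. The moment estimate in $\S4$ is a randomized variant of the Haagerup-type inequalities in \cite{HP}, \cite{Bu} and \cite{RRS}. The iteration in $\S5$ resembles the one used by Haagerup and Musat \cite{HM}. The algebras $\A_n$ come from Agol's theorem \cite{Ag}. Our method does not reach $2<p<\infty$, and we do not settle the question there.

We collect some tools in $\S2$ and construct the groups and algebras in $\S3$. The norm estimates are obtained in $\S4$. In $\S5$ we prove the extension result and deduce both theorems.

\section{Preliminaries}

We refer to \cite{Pi2} for operator spaces and to \cite{Pi1} for vector-valued Schatten classes. Throughout, $1<p<2$, $q$ is the conjugate exponent, and $r>q$ is a fixed even integer. The letter $C$ denotes constants depending only on $p$ and $r$.

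If $T$ is a map between subspaces of non-commutative $L_p$-spaces, then $\|T\|_{cb}$ is the supremum over $d$ of the norms of $id_{M_d}\otimes T$, computed in the $L_p$-spaces of the traces $\Tr\otimes\tau$. We use the pairing $\langle y,z\rangle=(\Tr\otimes\tau)(yz^*)$. With this pairing, a map between $L_p$-spaces and its adjoint have the same cb-norm.

An operator space $V$ has the \emph{OAP} if there is a net of bounded finite-rank maps $T_i$ on $V$ such that $(id\otimes T_i)v\to v$ for all $v\in K(\ell_2)\otimes_{\min}V$. This property follows from the CBAP and passes to completely complemented subspaces. Every $y\in S_p[V]$ can be written as $avb$ with $a,b\in S_{2p}$ and $v\in K(\ell_2)\otimes_{\min}V$ \cite[Theorem 1.5]{Pi1}. Hence such a net satisfies
\begin{equation}\label{oap}
\|(id\otimes T_i)y-y\|_{S_p[V]}\to0\qquad(y\in S_p[V]).
\end{equation}

Let $z$ be an element of a von Neumann algebra with a finite trace $\tau$. Put $e_j=1_{(2^j,2^{j+1}]}(|z|)$ and $z_j=ze_j$ for $j\in\mathbb Z$. We call the $z_j$ the \emph{dyadic pieces} of $z$. The elements with finitely many non-zero pieces are dense in $L_q$. We need the following form of real interpolation.

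\begin{lemma}\label{sum}
Let $z$ have finitely many non-zero dyadic pieces. Let $x_j$ be elements of another von Neumann algebra with a finite trace such that $\|x_j\|_s\le2^j\tau(e_j)^{1/s}$ for $s=2$ and $s=r$. Then $\|\sum_jx_j\|_q\le C\|z\|_q$.
\end{lemma}

\begin{proof}
Put $t_j=2^{jq}\tau(e_j)$, so that $\sum t_j\le\|z\|_q^q$. Let $\mu_l$ be the trace of the spectral projection of $|\sum x_j|$ for $(2^{l+1},\infty)$. Chebyshev's inequality, applied to $\sum_{j<l}x_j$ in $L_r$ and to $\sum_{j\ge l}x_j$ in $L_2$, gives
\[
2^{lq}\mu_l\le\Big(\sum_{j<l}2^{-(l-j)(1-q/r)}t_j^{1/r}\Big)^r+\Big(\sum_{j\ge l}2^{-(j-l)(q/2-1)}t_j^{1/2}\Big)^2 .
\]
Sum over $l$ and use Young's inequality.
\end{proof}

A simply connected square complex whose vertex links are simple bipartite graphs is CAT(0), and its $1$-skeleton is a median graph (see \cite{BH} and \cite{Ch}). Fix a vertex of such a complex, and let the \emph{height} $|s|$ be the graph distance from that vertex to $s$. The following facts are standard and do not require local finiteness.
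\begin{itemize}
\item[(S1)] The $1$-skeleton is simple and bipartite, and every $4$-cycle bounds a unique square. The vertices of a square have heights $h,h+1,h+1,h+2$.
\item[(S2)] A vertex has at most two lower neighbours. If it has two, it is the highest vertex of exactly one square.
\item[(S3)] Two vertices of equal height at distance $2$ have exactly one common lower neighbour.
\end{itemize}

Finally, we use two theorems. By Agol \cite[Theorem 1.1 and Corollary 1.2]{Ag}, a hyperbolic group acting properly and cocompactly on a CAT(0) cube complex is residually finite. By Hajnal and Szemer\'edi \cite{HS}, the vertices of a graph with $ab$ vertices and maximal degree less than $a$ can be partitioned into $a$ independent sets of size $b$.

\section{The Groups and Their Twisted von Neumann Algebras}

For $k\ge1$ put
\[
\rho=2^{-17},\qquad m_k=2^{k+16},\qquad N_k=m_k^2 .
\]
At \emph{level} $k$ we take $N_k^6$ \emph{blocks}. A block $B$ of level $k$ has $N_k$ \emph{rows} and $N_k$ \emph{columns}. All rows and columns of all blocks are distinct symbols. An \emph{entry} of $B$ is a pair $(a,b)$ consisting of a row and a column of $B$.

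We single out two disjoint sets of entries in each block. Let $\F$ be the field with $\rho N_k$ elements, and let $L:\F\to\F_2^{17}$ be an additive surjection. Index the rows by $(a_1,a_2)\in\F\times\F_2^{17}$, and the columns likewise by $(b_1,b_2)$. Let $I_B$ be the set of entries where the vector $L(a_1b_1)+a_2+b_2$ is zero, and let $J_B$ be the set where its first coordinate is $1$. Their cardinalities are
\[
i_k=\rho N_k^2,\qquad j_k=N_k^2/2 .
\]
For a non-trivial character $\chi$ of $\F_2^{17}$, the matrix $W_\chi=[\chi(L(a_1b_1)+a_2+b_2)]$ is the tensor product of a Hadamard matrix and a rank one matrix. Its norm is $(N_k/\rho)^{1/2}$. Different characters give orthogonal row spaces and orthogonal column spaces. We have $1_{I_B}-\rho=\rho\sum_{\chi\ne1}W_\chi$, and $1_{J_B}=(1-W_{\chi_1})/2$ for one such character $\chi_1$, where constants denote constant matrices. Therefore
\begin{equation}\label{pr}
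\|1_{I_B}-\rho\|\le m_k,\qquad \|\nu_B\|\le2\rho^{-1/2}N_k^{-3/2},\quad\text{where }\nu_B=\frac{1_{I_B}}{i_k}-\frac{1_{J_B}}{j_k}.
\end{equation}
Let $I_k$ and $J_k$ be the unions of the sets $I_B$ and $J_B$ over the blocks of level $k$.

\begin{lemma}\label{match}
The entries of $J_k$ can be matched bijectively with those of $I_{k+1}$, for all $k$, so that the graph whose vertices are the blocks and whose edges are the matched pairs has no cycle of length less than $6$.
\end{lemma}

\begin{proof}
We construct the graph level by level. Suppose it is constructed up to level $k$. Repeat the following step $j_k$ times: partition the vertices of level $k$ into sets of size $i_{k+1}$ in which no two vertices already have a common neighbour, and join each set to a new vertex of level $k+1$.

At any time, a vertex of level $k$ has a common neighbour with at most $2j_ki_{k+1}=16\rho N_k^4$ other vertices of that level. The number of sets required is $N_k^6/i_{k+1}=N_k^4/(16\rho)$, which is larger. So the step is possible by the Hajnal--Szemer\'edi theorem. We create $j_kN_k^6/i_{k+1}=N_{k+1}^6$ new vertices, and no double edge or $4$-cycle. The graph is bipartite by the parity of the level. At each block, we now assign the upward edges to $J_B$, and the downward edges to $I_B$, in any way.
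\end{proof}

For $1\le n\le\infty$, let $G_n$ be the group generated by the rows and columns of level at most $n$, with the relations
\[
ab=a'b'\qquad\text{for all matched entries }(a,b),\ (a',b')\text{ of level at most }n .
\]
Its presentation complex is a square complex with one vertex. The link of this vertex is a disjoint union of three graphs. The first consists of the corners between $a$ and $a'$, and the second of the corners between $b$ and $b'$. These two graphs are bipartite and have no cycle of length less than $6$, by Lemma \ref{match}. The third consists of the corners between $a$ and $b$. It is simple and bipartite, since each entry is matched at most once. Thus the universal cover is CAT(0), and (S1)--(S3) apply to the Cayley graph of $G_n$, with base vertex $1$.

For finite $n$ the group $G_n$ is hyperbolic. Indeed, give each square the metric of a hyperbolic quadrilateral with angle $\pi/3$ between $a$ and $a'$ and three right angles, symmetric about the diagonal through the acute corner. Every cycle in the link then has length at least $2\pi$. So the compact presentation complex is locally CAT($-1$).

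Let $\CC_n$ be the set of entries of level at most $n$, with matched entries identified, and let $\CC=\CC_\infty$. If $(a,b)$ is an entry, then by (S1) a path of length two from $s$ to $sab$ is labelled either by $(a,b)$ or by the entry matched with it. In particular, $(a,b)\mapsto ab$ identifies $\CC_n$ with a subset of $G_n$.

We now twist these groups by random signs. To each row or column $g$ of level $k\le n$ we attach a variable $\w_g$, uniformly distributed in the vector space $\F_2^{k+16}$, which has $m_k$ elements. The variables are independent, and $\Omega_n$ is their product probability space. For an entry $(a,b)$ put
\[
\sigma_{ab}(\w)=(-1)^{\w_a\cdot\w_b}.
\]

We assign signs $\e(s,t)=\e(t,s)$, depending on $\w$, to the edges of the Cayley graph, so that their product around each square labelled $ab=a'b'$ is $\sigma_{ab}\sigma_{a'b'}$. This is done by induction on the height. At each vertex other than $1$, give one descending edge the sign $1$. If there is a second descending edge, its sign is determined by the square in (S2). The induction shows that an edge within height $h$ has a sign depending on at most $\kappa(h)$ of the variables, where $\kappa(h)$ depends only on $h$.

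For each generator $g$, define a unitary on $\ell_2(G_n)$ by
\[
(u_g(\w)\xi)(s)=\e(s,sg)\xi(sg).
\]
Then
\begin{equation}\label{rel}
w_c=\sigma_{ab}u_au_b
\end{equation}
depends only on the class $c\in\CC_n$ of the entry $(a,b)$. For fixed $\w$, each relator of $G_n$ evaluates to $\pm1$. So the group $\Gamma_\w$ generated by $-1$ and the $u_g(\w)$ is a central extension of $G_n$ by $\{\pm1\}$. The vector state $\tau_\w$ at $\delta_1$ vanishes on $\Gamma_\w\setminus\{\pm1\}$, and is therefore tracial.

Let $R_n$ be the von Neumann algebra on $L_2(\Omega_n;\ell_2(G_n))$ generated by $L_\infty(\Omega_n)$ and the $u_g$. The vector $1\otimes\delta_1$ is cyclic and defines the normal faithful tracial state $\tau=\int\tau_\w\,d\w$. The unitaries $w_c$, $c\in\CC_n$, are orthonormal. The algebra in Theorem \ref{T2} is $R=R_\infty$.

\begin{lemma}\label{model}
Let $n<\infty$ and $\w\in\Omega_n$. There is a finite-dimensional $C^*$-algebra $\A_\w$ with a faithful tracial state, and a unitary representation of $\Gamma_\w$ in $\A_\w$ which sends $-1$ to $-1$ and preserves the trace of every word of length at most $2r$ in the $u_g(\w)^{\pm1}$.
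\end{lemma}

\begin{proof}
The group $\Gamma_\w$ is hyperbolic. It acts properly and cocompactly on the CAT(0) square complex of $G_n$. (Attaching two pendant edges at each vertex makes the action free.) By Agol's theorem, it has a finite quotient $Q$ into which the finite set of words of length at most $2r$, together with their negatives, injects. Let $\A_\w$ be the direct summand of $\C[Q]$ on which the central element $-1$ acts as the scalar $-1$. On this summand, twice the canonical trace is a tracial state. It takes the values $\pm1$ at $\pm1$ and vanishes on the rest of $Q$.
\end{proof}

We put $\A_n=\bigoplus_{\w\in\Omega_n}\A_\w$, with the average of these traces. We keep the notation $u_g$, $w_c$, $\tau_\w$ and $\tau$ in $\A_n$.

\section{Norm Estimates}

Let $x=(x_c)$ be a square-summable family in $M_d$, indexed by $\CC_n$ or by a set of entries. We write $x^B=[x_{ab}]$ for the operator matrix which it defines on a block $B$, and we put
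\[
\|x\|_2=\Big(\sum_c\Tr x_c^*x_c\Big)^{1/2},\qquad
\|x\|_{rc}=\max\Big\{\Big\|\sum_cx_c^*x_c\Big\|,\Big\|\sum_cx_cx_c^*\Big\|\Big\}^{1/2}.
\]
For a family on $\CC_n$ we also put
\[
\tn x_n=\max\Big\{\|x\|_{rc},\ \sup_{k\le n}\ \max_{B\text{ of level }k}m_k^{-1/2}\|x^B\|\Big\},\qquad w(x)=\sum_cx_c\otimes w_c .
\]
The coefficients of an element $z$ of $M_d\otimes R_n$ or $M_d\otimes\A_n$ are $\hat z_c=(id\otimes\tau)(z(1\otimes w_c^*))$.

\begin{proposition}\label{norms}
The following hold in $R_n$ for $n\le\infty$, and in $\A_n$ for $n<\infty$.
\begin{itemize}
\item[(1)] $\tn{\hat z}_n\le\|z\|_\infty$ and $\|\hat z\|_2\le\|z\|_2$.
\item[(2)] If $x$ is finitely supported and $2\le s\le r$, then
$\|w(x)\|_s\le C\tn x_n^{1-2/s}\|x\|_2^{2/s}$.
\end{itemize}
\end{proposition}

The weight $m_k^{-1/2}$ is produced by the random signs, through the next lemma. A vector-valued function on $\Omega_n$ has \emph{degree at most $D$} if it lies in the closed span of the functions of at most $D$ variables. Let $E_g$ denote integration over $\w_g$. Expanding such a function $\xi$ in characters, we see that
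\begin{equation}\label{deg}
\sum_g\|(1-E_g)\xi\|^2\le D\|\xi\|^2 .
\end{equation}

\begin{lemma}\label{block}
Let $B$ be a block of level $k$. Let $\xi=(\xi_b)$ and $\eta=(\eta_a)$ be families in $L_2(\Omega_n;\C^d)$ of degree at most $D$, indexed by the columns and the rows of $B$. Then
\[
\Big|\sum_{a,b}\langle\sigma_{ab}x_{ab}\xi_b,\eta_a\rangle\Big|\le\big(2\sqrt D\,\|x\|_{rc}+m_k^{-1/2}\|x^B\|\big)\|\xi\|\,\|\eta\| .
\]
\end{lemma}

\begin{proof}
Split each term as
\[
\langle\sigma_{ab}x_{ab}(1-E_a)\xi_b,\eta_a\rangle+\langle\sigma_{ab}x_{ab}E_a\xi_b,(1-E_b)\eta_a\rangle+\langle\sigma_{ab}x_{ab}E_a\xi_b,E_b\eta_a\rangle .
\]
By (\ref{deg}), the first terms contribute at most
\[
\Big(\sum_{a,b}\|(1-E_a)\xi_b\|^2\Big)^{1/2}\Big(\sum_{a,b}\|x_{ab}^*\eta_a\|^2\Big)^{1/2}\le\sqrt D\,\|x\|_{rc}\|\xi\|\,\|\eta\| .
\]
The second terms are treated in the same way, using $\|x_{ab}E_a\xi_b\|\le\|x_{ab}\xi_b\|$.

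Write $m=m_k$. Let $\xi_b[v]$ be $\xi_b$ with the variable $\w_b$ frozen at the value $v$, and let $\eta_a[u]$ be $\eta_a$ with $\w_a$ frozen at $u$. Since $\xi_b[v]$ does not depend on $\w_b$ and $\eta_a[u]$ does not depend on $\w_a$, the third terms add up to
\[
m^{-2}\sum_{u,v}(-1)^{u\cdot v}\sum_{a,b}\langle x_{ab}\xi_b[v],\eta_a[u]\rangle .
\]
The matrix $[(-1)^{u\cdot v}]\otimes x^B$ has norm $m^{1/2}\|x^B\|$. Moreover $\sum_{v,b}\|\xi_b[v]\|^2=m\|\xi\|^2$, and similarly for $\eta$. Hence this sum has modulus at most $m^{-1/2}\|x^B\|\,\|\xi\|\,\|\eta\|$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{norms}]
(1) The bounds for $\|\hat z\|_2$ and $\|\hat z\|_{rc}$ follow from Bessel's inequality. For a block $B$ of level $k$, (\ref{rel}) gives
\[
\hat z_{ab}=\int\sigma_{ab}(\w)\,(id\otimes\tau_\w)(u_a^*z(\w)u_b^*)\,d\w .
\]
The families $(u_a)$ and $(u_b^*)$ are orthonormal in $L_2(\tau_\w)$. So the matrix $[(id\otimes\tau_\w)(u_a^*z(\w)u_b^*)]$ is a compression of $z(\w)$. Also, $\sigma_{ab}$ is the inner product in $\ell_2^{m_k}$ of the unit vector $\delta_{\w_a}$ with the vector $((-1)^{u\cdot\w_b})_u$, which has length $m_k^{1/2}$. Thus $[\sigma_{ab}]$ is a Schur multiplier of cb-norm at most $m_k^{1/2}$, and $\|\hat z^B\|\le m_k^{1/2}\|z\|_\infty$.

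(2) The case $s=2$ is orthonormality, so by H\"older's inequality it is enough to take $s=r$. By Lemma \ref{model}, $\|w(x)\|_r$ is the same in $\A_n$ as in $R_n$. We therefore work in $R_n$.

Let $\xi,\eta:G_n\to L_2(\Omega_n;\C^d)$ be finitely supported within height $h$, with values of degree at most $D$. We claim that
\begin{equation}\label{form}
|\langle w(x)\xi,\eta\rangle|\le C(h,D)\,\tn x_n\|\xi\|\,\|\eta\| .
\end{equation}
The inner product is the sum of $\langle\pm x_{s^{-1}t}\,\xi(t),\eta(s)\rangle$ over the pairs with $s^{-1}t\in\CC_n$, where the signs depend on $\w$. For these pairs, $|s|-|t|\in\{2,-2,0\}$.

By (S2), each $s$ belongs to at most four pairs with $|s|=|t|+2$. By the Cauchy--Schwarz inequality, these pairs contribute at most
\[
2\|\eta\|\Big(\sum_{t,c}\|x_c\xi(t)\|^2\Big)^{1/2}\le2\|x\|_{rc}\|\xi\|\,\|\eta\| .
\]
The pairs with $|t|=|s|+2$ are symmetric.

If $|s|=|t|$, let $v$ be the common lower neighbour given by (S3). Then $s=va^{-1}$ and $t=vb$ for a unique entry $(a,b)$. Put $\xi^v_b=\e(v,vb)\xi(vb)$ if $|vb|>|v|$, and $\xi^v_b=0$ otherwise. Define $\eta^v_a$ in the same way from $\eta(va^{-1})$. The pairs of equal height contribute exactly
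\[
\sum_v\sum_B\sum_{(a,b)\in B}\langle\sigma_{ab}x_{ab}\xi^v_b,\eta^v_a\rangle .
\]
These vectors have degree at most $D+\kappa(h)$. By (S2), $\sum_{v,b}\|\xi^v_b\|^2\le2\|\xi\|^2$, and likewise for $\eta$. Lemma \ref{block} and the Cauchy--Schwarz inequality now give (\ref{form}).

Let $(e_i)$ be the basis of $\C^d$. Then
\[
\|w(x)\|_r^r=\sum_i\|\cdots w(x)w(x)^*w(x)(e_i\otimes1\otimes\delta_1)\|^2,
\]
with $r/2$ alternating factors. Each factor increases the height by at most $2$, and increases the degree by an amount depending only on the height. So all the intermediate vectors have height and degree bounded in terms of $r$. By (\ref{form}), each factor after the first multiplies the norm by at most $C\tn x_n$. Finally, $\sum_i\|w(x)(e_i\otimes1\otimes\delta_1)\|^2=\|x\|_2^2$.
\end{proof}

\section{Local Structure and the Approximation Property}

A family on $\CC_n$ already occupies the entries $I_{n+1}$ of the next level. Extending it by zero may make the matrices of that level too large. The following lemma fills in these matrices at a small cost. For a parameter $\theta>0$ we write
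\[
\|x\|_\theta=\max\{\|x\|_{rc},\ \theta\|x\|_2\}.
\]

\begin{lemma}\label{fill}
Let $z$ be a family in $M_d$ on $I_k$. Then $z$ extends to a family $x$ on all entries of level $k$ such that
\[
\max_B\|x^B\|\le5m_k^{1/2}\|z\|_\theta
\qquad\text{and}\qquad
\|(1-1_{I_k})x\|_\theta\le\tfrac12\|z\|_\theta .
\]
\end{lemma}

\begin{proof}
Write $m=m_k$. Assume that $\|z\|_\theta=1$, and extend $z$ by zero. For a family $y$ on the entries of level $k$, let $\|y\|_\theta^\circ$ be the norm dual to $\|\cdot\|_\theta$, and let $\|y\|_1=\sum_B\|y^B\|_{S_1}$. We first show that
\begin{equation}\label{dual}
|\langle z,y\rangle|\le3m^{1/2}\|y\|_1+\tfrac13\|y\|_\theta^\circ .
\end{equation}

Assume that $y\ne0$. There is a decomposition $y=y'+y''+y'''$ with
\[
\|y\|_\theta^\circ=\Tr\Big(\sum_e(y'_e)^*y'_e\Big)^{1/2}+\Tr\Big(\sum_ey''_e(y''_e)^*\Big)^{1/2}+\theta^{-1}\|y'''\|_2 .
\]
The polar decompositions of the $y^B$ give rectangular matrices $U_a$ and $V_b$ such that $y_{ab}=U_aV_b$ for every entry, and $\sum_a\|U_a\|_2^2=\sum_b\|V_b\|_2^2=\|y\|_1$. Let $D_1,\dots,D_4\in M_d$ be the matrices
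\[
\Big(\sum(y'_e)^*y'_e\Big)^{1/2},\quad\Big(\sum y''_e(y''_e)^*\Big)^{1/2},\quad\sum U_aU_a^*,\quad\sum V_b^*V_b,
\]
each divided by its trace if it is non-zero. Put $D=D_1+\dots+D_4+\frac12\theta^2\,1$, and choose a basis in which $D$ is diagonal, with eigenvalues $d_i>0$. Consider the following two Hilbertian norms on $M_d$, which are dual to each other:
\[
|v|_+^2=\Tr(vDv^*+v^*Dv)=\sum_{i,j}(d_i+d_j)|v_{ij}|^2,\qquad
|v|_-^2=\sum_{i,j}\frac{|v_{ij}|^2}{d_i+d_j}.
\]
We extend them to families by summing the squares. Then $|z|_+^2\le8\|z\|_{rc}^2+\theta^2\|z\|_2^2\le9$. For any family $v$, the Cauchy--Schwarz inequality gives
\[
|\langle v,y'\rangle|\le\Big(\sum_e\Tr v_eD_1v_e^*\Big)^{1/2}\,\Tr\Big(\sum_e(y'_e)^*y'_e\Big)^{1/2}.
\]
There is a similar bound for $y''$, and $\theta\|v\|_2\le|v|_+$. Hence $|y|_-\le\|y\|_\theta^\circ$.

Next we have
\[
|y_{ab}|_-^2=\int_0^\infty\Tr(y_{ab}^*e^{-tD}y_{ab}e^{-tD})\,dt=\langle f_a,h_b\rangle,
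\]
where $f_a(t)=U_a^*e^{-tD}U_a$ and $h_b(t)=V_be^{-tD}V_b^*$ are regarded as vectors in $L_2((0,\infty);S_2)$. Put $P_a=U_aU_a^*$, so that $P_a\le\|y\|_1D$. Since $d_i+d_j\ge\sqrt{d_id_j}$,
\[
\|f_a\|^2=|P_a|_-^2\le\Tr(P_aD^{-1/2}P_aD^{-1/2})\le\|y\|_1\Tr P_a .
\]
Thus $\sum_a\|f_a\|^2\le\|y\|_1^2$, and in the same way $\sum_b\|h_b\|^2\le\|y\|_1^2$. By (\ref{pr}),
\[
|1_{I_k}y|_-^2=\rho|y|_-^2+\sum_B\sum_{(a,b)\in B}(1_{I_B}-\rho)_{ab}\langle f_a,h_b\rangle\le\rho(\|y\|_\theta^\circ)^2+m\|y\|_1^2 .
\]
Since $|\langle z,y\rangle|\le3|1_{I_k}y|_-$ and $3\sqrt\rho<\frac13$, this proves (\ref{dual}).

By (\ref{dual}) and the Hahn--Banach theorem, $z=g_0+b_0$ with $\max_B\|g_0^B\|\le3m^{1/2}$ and $\|b_0\|_\theta\le\frac13$. Apply the same decomposition to $1_{I_k}b_0$, and continue. We obtain $1_{I_k}b_{i-1}=g_i+b_i$ with $\max_B\|g_i^B\|\le3^{1-i}m^{1/2}$ and $\|b_i\|_\theta\le3^{-i-1}$. The family $x=\sum_{i\ge0}g_i$ equals $z$ on $I_k$ and $-\sum_{i\ge0}b_i$ elsewhere. It has the required bounds.
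\end{proof}

\begin{proposition}\label{ext}
Let $n<\infty$. Every family $x$ in $M_d$ on $\CC_n$ extends to a finitely supported family $\tilde x$ on $\CC$ with $\tn{\tilde x}_\infty\le5\tn x_n$ and $\|\tilde x\|_2\le2\|x\|_2$.
\end{proposition}

\begin{proof}
Assume that $\tn x_n=1$, and take $\theta=1/\|x\|_2$. The entries of level $n+1$ on which $x$ is defined are exactly those of $I_{n+1}=J_n$. Lemma \ref{fill} extends $x$ to all of level $n+1$. In particular, this defines it on $J_{n+1}=I_{n+2}$, and we repeat the procedure.

By induction, the values on $I_k$ have $\|\cdot\|_\theta$-norm at most $2^{n+1-k}$. The values added at level $k$ have norm at most $2^{n-k}$, and the completed matrices of that level have norm at most $5m_k^{1/2}$.

Choose $K>n$ with $m_K^{1/2}2^{n+1-K}\le1$. Stop after completing level $K-1$, and set all remaining values equal to zero. An $N\times N$ operator matrix whose columns have norm at most $\delta$ has norm at most $\sqrt N\,\delta$. So the matrices of level $K$ have norm at most $m_K2^{n+1-K}\le m_K^{1/2}$. Those of higher level vanish. Finally, $\|\tilde x\|_\theta\le1+\sum_{k>n}2^{n-k}=2$.
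\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Lemma \ref{sum} and Proposition \ref{norms}(2) have the following consequence. Let $z$, in $M_d\otimes R$ or $M_d\otimes\A_n$, have finitely many non-zero dyadic pieces $z_j$. Let $x_j$ be families such that $\tn{x_j}\le5\|z_j\|_\infty$ and $\|x_j\|_2\le2\|z_j\|_2$. Then
\begin{equation}\label{transfer}
\Big\|w\Big(\sum_jx_j\Big)\Big\|_q\le C\|z\|_q .
\end{equation}
Here the left side may be computed in $R$, using the norm $\tn\cdot_\infty$, or in $\A_n$, using $\tn\cdot_n$.

(1) Proposition \ref{norms}(2) remains true in $R$ for infinitely supported $x$. Indeed, restrict $x$ to $\CC_n$, extend the restriction by Proposition \ref{ext}, and take the weak limit as $n\to\infty$. We may therefore take $x_j=\hat z_j$ in (\ref{transfer}). This shows that the orthogonal projection $z\mapsto w(\hat z)$ is completely bounded on $L_q(R)$. Its adjoint is a completely bounded projection of $L_p(R)$ onto $H$.

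For a finitely supported scalar family we have $\tn x_\infty\le\|x\|_2$, and so $\|w(x)\|_q\le C\|x\|_2$. By H\"older's inequality, $C^{-1}\|x\|_2\le\|w(x)\|_p\le\|x\|_2$. Thus $H$ is isomorphic to $\ell_2$.

(2) Let $\alpha_n$ send $w_c\in R$ to $w_c\in\A_n$ for $c\in\CC_n$, and let $\beta_n(v)=\sum_{c\in\CC_n}\hat v_cw_c\in H_n$. Clearly $\beta_n\alpha_n=id_{H_n}$. The adjoint of $\beta_n:L_p(\A_n)\to L_p(R)$ sends $z$ to $w(\hat z|_{\CC_n})\in\A_n$. By Proposition \ref{norms}(1), we may take $x_j=\hat z_j|_{\CC_n}$ in (\ref{transfer}). Hence $\|\beta_n\|_{cb}\le C$.

Now let $y\in M_d\otimes H_n$ and $z\in M_d\otimes\A_n$. Extend each $\hat z_j$ by Proposition \ref{ext} to a family $x_j$ on $\CC$, and put $\tilde z=w(\sum x_j)\in M_d\otimes R$. Then $\tilde z$ and $z$ have the same coefficients on $\CC_n$. By (\ref{transfer}),
\[
|\langle(id\otimes\alpha_n)y,z\rangle|=|\langle y,\tilde z\rangle|\le C\|y\|_p\|z\|_q .
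\]
Hence $\|\alpha_n\|_{cb}\le C$.

(3) Put $\gamma=\frac1p-\frac12=\frac12-\frac1q>0$. For a block $B$ of level $k$, define
\[
Y_B=\sum_{(a,b)\in B}e_{ab}\otimes w_{ab},\qquad Z_B=\sum_{(a,b)\in B}\nu_B(a,b)\,e_{ab}\otimes w_{ab},
\]
where the $e_{ab}$ are matrix units. By (\ref{rel}), $Y_B$ is the matrix $[\sigma_{ab}]$ multiplied on both sides by diagonal unitaries. For each $\w$, this matrix has rank at most $m_k$ and Hilbert--Schmidt norm $N_k$. Therefore $\|Y_B\|_p\le m_k^\gamma N_k$.

Let $x$ be the coefficient family of $Z_B$. Then $\|x\|_{rc}\le\|\nu_B\|$, $\|x^B\|=\|\nu_B\|$ and $\|x\|_2\le N_k^{1/2}\|\nu_B\|$. By Lemma \ref{match}, any other block shares at most one entry with $B$. Hence $\tn x_\infty\le\|\nu_B\|$. Proposition \ref{norms}(2) and (\ref{pr}) give $\|Z_B\|_q\le CN_k^{1/q}\|\nu_B\|\le CN_k^{-1-\gamma}$. Since $N_k=m_k^2$, we obtain
\begin{equation}\label{small}
\|Y_B\|_p\|Z_B\|_q\le Cm_k^{-\gamma}.
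\end{equation}

For a bounded map $T$ on $H$, let $\varphi_k(T)$ be the mean of $\langle Tw_c,w_c\rangle$ over $c\in I_k$. As $J_k=I_{k+1}$ in $\CC$,
\[
\varphi_k(T)-\varphi_{k+1}(T)=N_k^{-6}\sum_{B\text{ of level }k}\langle(id\otimes T)Y_B,Z_B\rangle .
\]
The left side vanishes for $T=id_H$. If $T$ has finite rank, then $\varphi_k(T)\to0$, because the family $(w_c)$ is weakly null and the sets $I_k$ are disjoint. For such $T$ we get
\begin{equation}\label{tel}
\varphi_1(T)=\sum_{k\ge1}N_k^{-6}\sum_{B\text{ of level }k}\langle(id\otimes(T-id_H))Y_B,Z_B\rangle .
\end{equation}

By (\ref{small}), the numbers $t_B=N_k^{-6}\|Y_B\|_p\|Z_B\|_q$ are summable over all blocks. So the block diagonal sums
\[
Y=\bigoplus_Bt_B^{1/p}\frac{Y_B}{\|Y_B\|_p},\qquad Z=\bigoplus_Bt_B^{1/q}\frac{Z_B}{\|Z_B\|_q}
\]
belong to $S_p[H]$ and $S_q[L_q(R)]$. Now (\ref{tel}) reads $\varphi_1(T)=\langle(id\otimes T)Y-Y,Z\rangle$. If $H$ had the OAP, then along an approximating net the right side would tend to $0$ by (\ref{oap}), while the left side would tend to $1$. Hence $H$ fails the OAP.
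\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $X=H\oplus_pS_p$. As a Banach space, $X\cong\ell_2\oplus S_p\cong S_p$. It fails the OAP, since its completely complemented subspace $H$ does.

To see that $X$ is an $\OL_p$ space, we use a device of Lindenstrauss and Rosenthal \cite{LR}. Fix $n$. Choose a complete isometry $\iota$ of $L_p(\A_n)$ into the corner of $S_p$ orthogonal to $S_p^n$, and define
\[
\Phi:L_p(\A_n)\oplus_pS_p^n\to X,\qquad\Phi(v,a)=\big(\beta_nv,\ a+\iota(v-\alpha_n\beta_nv)\big).
\]
The two corner compressions recover $a$ and $v-\alpha_n\beta_nv$ from $\Phi(v,a)$. Applying $\alpha_n$ to the first coordinate recovers $\alpha_n\beta_nv$. So $\Phi$ and its inverse on the range $F_n$ have cb-norms at most $C$. That is,
\[
d_{cb}(F_n,L_p(\A_n\oplus M_n))\le C .
\]
Since $\Phi(\alpha_nh,a)=(h,a)$ for $h\in H_n$, the space $F_n$ contains $H_n\oplus S_p^n$. These subspaces increase and have dense union in $X$. By the small perturbation principle \cite[\S2.13]{Pi2}, every finite-dimensional subspace of $X$ lies in the image of some $F_n$ under a complete isomorphism of $X$ which is close to the identity. Thus $X$ is an $\OL_p$ space.

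The remaining assertions follow, because $\COL_p$ spaces and spaces with a completely bounded Schauder basis have the CBAP.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ag} I. Agol, \emph{The virtual Haken conjecture} (with an appendix by I. Agol, D. Groves and J. Manning), Doc. Math. 18 (2013), 1045--1087.

\bibitem{BDGJN} G. Bennett, L. E. Dor, V. Goodman, W. B. Johnson and C. M. Newman, \emph{On uncomplemented subspaces of $L_p$, $1<p<2$}, Israel J. Math. 26 (1977), 178--187.

\bibitem{BH} M. R. Bridson and A. Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem{Bu} A. Buchholz, \emph{Norm of convolution by operator-valued functions on free groups}, Proc. Amer. Math. Soc. 127 (1999), 1671--1682.

\bibitem{Ch} V. Chepoi, \emph{Graphs of some CAT(0) complexes}, Adv. in Appl. Math. 24 (2000), 125--179.

\bibitem{ER1} E. G. Effros and Z.-J. Ruan, \emph{On approximation properties for operator spaces}, Internat. J. Math. 1 (1990), 163--187.

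\bibitem{ER2} E. G. Effros and Z.-J. Ruan, \emph{$\OL_p$ spaces}, Contemp. Math. 228 (1998), 51--77.

\bibitem{HM} U. Haagerup and M. Musat, \emph{On the best constants in noncommutative Khintchine-type inequalities}, J. Funct. Anal. 250 (2007), 588--624.

\bibitem{HP} U. Haagerup and G. Pisier, \emph{Bounded linear operators between $C^*$-algebras}, Duke Math. J. 71 (1993), 889--925.

\bibitem{HS} A. Hajnal and E. Szemer\'edi, \emph{Proof of a conjecture of P. Erd\H os}, in Combinatorial theory and its applications II, North-Holland, 1970, 601--623.

\bibitem{HX} J. Huang and R. Xu, \emph{Approximation properties and local matrix structure in noncommutative $L_p$-spaces}, arXiv:2611.40930.

\bibitem{JRZ} W. B. Johnson, H. P. Rosenthal and M. Zippin, \emph{On bases, finite dimensional decompositions and weaker structures in Banach spaces}, Israel J. Math. 9 (1971), 488--506.

\bibitem{JNRX} M. Junge, N. J. Nielsen, Z.-J. Ruan and Q. Xu, \emph{$\COL_p$ spaces---the local structure of non-commutative $L_p$ spaces}, Adv. Math. 187 (2004), 257--319.

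\bibitem{JR} M. Junge and Z.-J. Ruan, \emph{Approximation properties for noncommutative $L_p$-spaces associated with discrete groups}, Duke Math. J. 117 (2003), 313--341.

\bibitem{LS} V. Lafforgue and M. de la Salle, \emph{Noncommutative $L^p$-spaces without the completely bounded approximation property}, Duke Math. J. 160 (2011), 71--116.

\bibitem{LL} X. Lai and S. Liu, \emph{Completely contractive approximation on noncommutative $L^p$-spaces of $\mathrm{SL}_3$ lattices}, arXiv:2612.13184.

\bibitem{LR} J. Lindenstrauss and H. P. Rosenthal, \emph{The $\mathcal L_p$ spaces}, Israel J. Math. 7 (1969), 325--349.

\bibitem{Pi1} G. Pisier, \emph{Non-commutative vector valued $L_p$-spaces and completely $p$-summing maps}, Ast\'erisque 247 (1998).

\bibitem{Pi2} G. Pisier, \emph{Introduction to operator space theory}, Cambridge University Press, 2003.

\bibitem{RRS} J. Ramagge, G. Robertson and T. Steger, \emph{A Haagerup inequality for $\tilde A_1\times\tilde A_1$ and $\tilde A_2$ buildings}, Geom. Funct. Anal. 8 (1998), 702--731.

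\bibitem{Ro1} H. P. Rosenthal, \emph{Projections onto translation-invariant subspaces of $L^p(G)$}, Mem. Amer. Math. Soc. 63 (1966).

\bibitem{Ro2} H. P. Rosenthal, \emph{On the subspaces of $L^p$ $(p>2)$ spanned by sequences of independent random variables}, Israel J. Math. 8 (1970), 273--303.

\end{thebibliography}

\end{document}
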